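\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\nin}{n_{\rm in}}
\newcommand{\uin}{u_{\rm in}}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title[A short proof of the $8\pi$ threshold for the 2D PKSNS system]{A short proof of the $8\pi$ threshold for the 2D Patlak-Keller-Segel-Navier-Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Wang, Wei and Zhang that the Patlak-Keller-Segel-Navier-Stokes system on the plane has a global strong solution whenever the cell mass is at most $8\pi$. The truncated mass $\int(n-\lambda)_+\,dx$ is compared with an explicit barrier, and the equation is used only at a level $\lambda$ where their difference is largest. No rearrangement is needed, and one computation covers subcritical and critical masses together.
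\end{abstract}

\maketitle

\section{Introduction}

This paper concerns global existence for the parabolic-elliptic Patlak-Keller-Segel (PKS) model in a viscous incompressible fluid filling the plane:
\begin{equation}\label{ksns}
\left\{
\begin{aligned}
&\partial_tn+u\cdot\nabla n=\Delta n-\nabla\cdot(n\nabla c),\qquad -\Delta c=n,\\
&\partial_tu+u\cdot\nabla u+\nabla p=\Delta u+n\nabla\phi,\qquad \nabla\cdot u=0,\\
&(n,u)|_{t=0}=(\nin,\uin).
\end{aligned}
\right.
\end{equation}
The unknowns are the density $n$ of the cells, the concentration $c$ of the signal, and the velocity $u$ and pressure $p$ of the fluid. The potential $\phi$ is prescribed, and the Poisson equation means that $\nabla c=-\frac{x}{2\pi|x|^2}*n$. We write $\|\cdot\|_q$ for the norm of $L^q(\R^2)$ and put
\[
M=\|\nin\|_1,\qquad L=\|\nin\|_\infty .
\]

Without the fluid, \eqref{ksns} is the model of Patlak \cite{P} and Keller and Segel \cite{KS}. Its solutions with finite second moment blow up in finite time if $M>8\pi$. Under moment and entropy assumptions, global existence was proved by Blanchet, Dolbeault and Perthame \cite{BDP} for $M<8\pi$, and by Blanchet, Carrillo and Masmoudi \cite{BCM} for $M=8\pi$; see \cite{BKLN} for radial solutions. Wei \cite{Wei} removed these assumptions. An earlier approach to subcritical masses, by symmetrization, is due to D\'iaz and Nagai \cite{DN} and D\'iaz, Nagai and Rakotoson \cite{DNR}.

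For the coupled system with $\phi=c$, Gong and He \cite{GH} treated $M<8\pi$, and Lai, Wei and Zhou \cite{LWZ} reached $M=8\pi$. Wang, Wei and Zhang \cite{WWZ} then proved global existence for $M\le8\pi$ and arbitrary Lipschitz potentials. They observed that the symmetrization argument is unaffected by an incompressible drift. The later papers \cite{DWZ,Z} deal with a parabolic equation for $c$ and subcritical mass. Our purpose is to simplify the proof in \cite{WWZ}.

By a \emph{solution} on $[0,T]$ we mean a pair
\begin{equation}\label{class}
n\in C([0,T];L^1(\R^2))\cap L^\infty(\R^2\times(0,T)),\qquad u\in C([0,T];H^1(\R^2)),\quad \nabla\cdot u=0,
\end{equation}
that satisfies \eqref{ksns} in the Duhamel form \eqref{mildn}--\eqref{mildu}. Such a pair solves the equations in distributions. Symmetrizing the chemotactic term by Fubini's theorem shows that, for $\nin\ge0$, it is a strong solution as defined in \cite{WWZ}. A solution is \emph{global} if it is a solution on every $[0,T]$.

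The result to be proved is the following.

\begin{Thm}[{\cite[Theorem 1.1]{WWZ}}]\label{thm:main}
Let $\phi\in L^\infty([0,\infty);\dot W^{1,\infty}(\R^2))$, let $\uin\in H^1(\R^2)$ be divergence free, and let $0\le\nin\in L^1\cap L^\infty(\R^2)$ have mass $M\le8\pi$. Then \eqref{ksns} has a global strong solution.
\end{Thm}

\begin{Rem}
The proof in \cite{WWZ} studies $k(s,t)=\int_0^sn^*(\sigma,t)\,d\sigma$, where $n^*$ is the decreasing rearrangement of $n$. It has three parts. The inequality $k_t\le4\pi sk_{ss}+kk_s$ is derived by differentiating the rearrangement and using the coarea formula. A maximum principle for this degenerate inequality is proved by an energy method. Finally, the case $M=8\pi$ requires a further monotonicity formula with a backward weight.

We work instead with $G(\lambda,t)=\int(n-\lambda)_+\,dx$ and integrate the equation over a single set $\{n>\lambda\}$, at a level where $G$ most exceeds a barrier. All derivatives in $\lambda$ then fall on the barrier. Thus no regularity of $n^*$, of the distribution function or of the level sets is needed, and the comparison reduces to a scalar inequality $D'\le CD$. The barrier has mass larger than $M$ at all times, so $M=8\pi$ is not a separate case.
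\end{Rem}

\begin{Rem}
The strategy of a comparison that is independent of the velocity comes from \cite{WWZ}, as do the routine continuation and fixed point arguments in Sections \ref{sec:main} and \ref{sec:local}. The function $G$ is the classical Legendre dual of $k$, and it appears as an auxiliary quantity in the proof of \cite[Lemma 4.1]{WWZ}. Condition \eqref{super} below is the dual form of the supersolution inequality used there, and our barrier with $\gamma=0$ is dual to their stationary one. Combining the isoperimetric and Cauchy-Schwarz inequalities is standard in symmetrization \cite{Ta}. Arguing at a contact point is the idea behind viscosity solutions, and differentiating a maximum in time is a device familiar from \cite{Ha}. The contributions of this paper are the direct argument of Section \ref{sec:comp} and the time-dependent barriers.
\end{Rem}

Theorem \ref{thm:main} rests on a bound for the PKS equation with a given drift.

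\begin{Thm}\label{thm:drift}
Let $u\in L^\infty(0,T;L^4(\R^2))$ be divergence free, and let $\nin$ be as in Theorem \ref{thm:main}. Then
\begin{equation}\label{drift}
\partial_tn+u\cdot\nabla n=\Delta n-\nabla\cdot(n\nabla c),\qquad-\Delta c=n,\qquad n|_{t=0}=\nin
\end{equation}
has a unique solution $n$ on $[0,T]$ in the class \eqref{class}, and
\begin{align}
\|n(t)\|_\infty&\le2Le^{2Lt}&&\text{if }M\le8\pi,\label{exp}\\
\|n(t)\|_\infty&\le\frac{8\pi L}{8\pi-M}&&\text{if }M<8\pi.\label{sub}
\end{align}
\end{Thm}

Section \ref{sec:main} deduces Theorem \ref{thm:main} from \eqref{exp}. Section \ref{sec:barrier} deduces Theorem \ref{thm:drift} from a comparison principle, which is proved in Section \ref{sec:comp}. The local theory is in the appendix. Section \ref{sec:linear} is not needed for either theorem. It shows that another barrier improves \eqref{exp} to linear growth, so that together with \eqref{sub} both estimates of \cite[Theorem 1.5]{WWZ} are recovered.

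\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We take Theorem \ref{thm:drift} for granted in this section.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(n,u)$ be the solution given by Theorem \ref{thm:local}, extended to its maximal interval $[0,T^*)$, and suppose that $T^*<\infty$. Since $H^1\subset L^4$, the bound \eqref{exp} holds on $[0,T^*)$. The mass is conserved by Lemma \ref{lem:reg}. Hence $n$ is bounded in $L^1\cap L^\infty$, and $f=n\nabla\phi$ is bounded in $L^2$.

The vorticity $\omega=\operatorname{curl}u$ solves $\partial_t\omega+u\cdot\nabla\omega=\Delta\omega+\operatorname{curl}f$. By Lemma \ref{lem:reg} we may test this equation with $\omega$, and the equation for $u$ with $u$. This gives
\[
\frac{d}{dt}\big(\|u\|_2^2+\|\omega\|_2^2\big)\le2\|f\|_2\big(\|u\|_2+\|\nabla\omega\|_2\big)-2\|\nabla\omega\|_2^2\le\|u\|_2^2+2\|f\|_2^2 .
\]
As $\|\omega\|_2=\|\nabla u\|_2$, the velocity is bounded in $H^1$ on $[0,T^*)$. Theorem \ref{thm:local}, applied at a time close to $T^*$, now extends the solution beyond $T^*$. This contradiction shows that $T^*=\infty$.
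\end{proof}

\section{Proof of Theorem \ref{thm:drift}}\label{sec:barrier}

Let $n$ be a solution of \eqref{drift} on $[0,T]$, and let $N$ be any number such that $0\le n\le N$ on $\R^2\times[0,T]$. The truncated mass
\[
G(\lambda,t)=\int_{\R^2}(n(x,t)-\lambda)_+\,dx,\qquad\lambda\ge0,
\]
is continuous in $(\lambda,t)$, equals $M$ at $\lambda=0$, and vanishes for $\lambda\ge N$. It obeys the following comparison principle, in which $u$ does not appear.

\begin{Prop}\label{prop:comp}
Let $H\ge0$ be continuous on $[0,\infty)\times(0,T]$ and $C^1$ on $(0,\infty)\times(0,T)$, and put $m=H-\lambda H_\lambda$. Assume that
\begin{itemize}
\item[(i)] $H(0,t)\ge M$ for all $t$;
\item[(ii)] $D(t):=\max_{0\le\lambda\le N}\big(G(\lambda,t)-H(\lambda,t)\big)_+$ tends to $0$ as $t\downarrow0$;
\item[(iii)] at each point where $H_\lambda<0$ and $m\le\min\{M,N|H_\lambda|\}$, the derivative $H_{\lambda\lambda}$ exists and is positive, and
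\begin{equation}\label{super}
H_t\ge4\pi\frac{H_\lambda}{H_{\lambda\lambda}}+\lambda m .
\end{equation}
\end{itemize}
Then $G\le H$ on $[0,\infty)\times(0,T]$.
\end{Prop}

Since \eqref{super} is required only where $m\le M$, we can use a barrier whose total mass $H(0,t)$ exceeds $8\pi$.

\begin{proof}[Proof of Theorem \ref{thm:drift}]
By Theorem \ref{thm:local} and the conservation of mass, it is enough to prove the bounds on any interval $[0,T]$ where the solution exists. We may assume that $M>0$. For constants $a>0$ and $\gamma\ge0$, let
\[
H(\lambda,t)=A(1-y)_+^2,\qquad y=\sqrt{\lambda/\Lambda},\qquad A=M+ae^{-\gamma t},\qquad\Lambda=\frac{M+a}{a}Le^{\gamma t}.
\]
This is the truncated mass of $\Lambda(1+\pi\Lambda|x|^2/A)^{-2}$, a profile of mass $A$ and height $\Lambda$, which is a steady state of the PKS equation when $A=8\pi$. Condition (i) is clear.

\smallskip
\noindent\textbf{Step I: The initial time.}
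For $\lambda\ge L$ we have $G(\lambda,0)=0$. For $\lambda<L$ we have $(\nin-\lambda)_+\le(1-\lambda/L)\nin$. At $t=0$ we also have $A=M+a$ and $\lambda/L=Ay^2/a$, so $y<1$ and
\[
H-G\ge A(1-y)^2-M\Big(1-\frac{Ay^2}{a}\Big)=\frac{(a-Ay)^2}{a}\ge0 .
\]
Condition (ii) follows by continuity.

\smallskip
\noindent\textbf{Step II: The differential inequality.}
We have $H_\lambda<0$ exactly when $0<y<1$, and there
\[
H_\lambda=-\frac{Ay(1-y)}{\lambda},\qquad H_{\lambda\lambda}=\frac{Ay}{2\lambda^2},\qquad m=A(1-y).
\]
So the right side of \eqref{super} equals $(A-8\pi)\Lambda y^2(1-y)$. The restriction $m\le M$ says that $A-M\le Ay$, and it gives
\[
H_t=\gamma(1-y)\big[Ay-(A-M)(1-y)\big]\ge\gamma Ay^2(1-y).
\]
Thus (iii) holds as soon as
\begin{equation}\label{cond}
(A-8\pi)\Lambda\le\gamma A .
\end{equation}
In that case Proposition \ref{prop:comp} yields $G(\Lambda(t),t)=0$, that is, $\|n(t)\|_\infty\le\Lambda(t)$.

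If $M\le8\pi$, take $a=M$ and $\gamma=2L$. Then
\[
(A-8\pi)\Lambda\le(A-M)\Lambda=2LM\le\gamma A,
\]
which proves \eqref{exp}. If $M<8\pi$, we may also take $a=8\pi-M$ and $\gamma=0$. Both sides of \eqref{cond} then vanish, and we obtain \eqref{sub}.
\end{proof}

\section{The contact argument and proof of Proposition \ref{prop:comp}}\label{sec:comp}

We use the isoperimetric inequality in its Sobolev form \cite{FF,Ma}:
\begin{equation}\label{sob}
4\pi\int_{\R^2}v^2\,dx\le\Big(\int_{\R^2}|\nabla v|\,dx\Big)^2,\qquad v\in W^{1,1}(\R^2).
\end{equation}
Put $b=u+\nabla c$. For a.e.\ $t$ we have $b\in L^4$ by \eqref{gradc}, and $\nabla\cdot b=-n$. By density,
\begin{equation}\label{parts}
\int_{\R^2}b\cdot\nabla v\,dx=\int_{\R^2}nv\,dx,\qquad v\in W^{1,4/3}(\R^2).
\end{equation}
By Lemma \ref{lem:reg}, for every $\tau\in(0,T)$,
\begin{equation}\label{reg}
n\in H^1(\tau,T;L^2)\cap L^2(\tau,T;H^2),\qquad\partial_tn=\Delta n-b\cdot\nabla n+n^2 .
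\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:comp}]
The function $D$ is continuous on $(0,T]$, so it suffices to show that the open set $U=\{t\in(0,T):D(t)>0\}$ is empty.

\smallskip
\noindent\textbf{Step I: The contact level.}
Let $J\subset U$ be a compact interval. By (i) and uniform continuity, there is $\lambda_0>0$ such that the maximum defining $D(t)$ is attained only in $[\lambda_0,N]$ for $t\in J$. On $[\lambda_0,N]\times J$ the function $H$ is Lipschitz. Since $|\{n(t)>\lambda\}|\le M/\lambda_0$, we also have there
\[
|G(\lambda,t)-G(\lambda,s)|\le(2M/\lambda_0)^{1/2}\|n(t)-n(s)\|_2 .
\]
Hence $D$ is absolutely continuous on $J$, by \eqref{reg}.

Fix $t\in U$ such that $D$ and $s\mapsto n(s)\in L^2$ are differentiable at $t$, $n(t)\in H^2$, and \eqref{parts} and the equation in \eqref{reg} hold at time $t$. Almost every $t\in U$ has these properties. Let $\lambda>0$ attain the maximum $D(t)$, and set $E=\{x:n(x,t)>\lambda\}$. Since $G(\lambda,t)>0$, we have $\lambda<N$ and $0<|E|<\infty$. With $E$ fixed, the function
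\[
(\sigma,s)\longmapsto D(s)+H(\sigma,s)-\int_E\big(n(x,s)-\sigma\big)\,dx
\]
is nonnegative on $(0,N)\times(0,T)$, because the integral is at most $G(\sigma,s)$. It vanishes at $(\lambda,t)$, and therefore so do its two partial derivatives. These three equalities read
\begin{equation}\label{contact}
|E|=-H_\lambda,\qquad\int_En\,dx=m+D,\qquad D'=\int_E\partial_tn\,dx-H_t .
\end{equation}
Here and below everything is evaluated at $(\lambda,t)$. In particular $H_\lambda<0$ and $m\le\int_En\,dx\le\min\{M,N|H_\lambda|\}$, so (iii) applies at this point.

\smallskip
\noindent\textbf{Step II: The diffusion term.}
For $0<h<N-\lambda$ let
\[
w_h(r)=\frac2{h^2}\Big[(r-\lambda-h)_+-(r-\lambda)_++h\mathbf 1_{\{r>\lambda\}}\Big],\qquad W_h(r)=\int_0^rw_h(\rho)\,d\rho .
\]
Thus $w_h(r)=2h^{-2}(\lambda+h-r)$ on $(\lambda,\lambda+h)$, and $w_h=0$ elsewhere. It follows that $0\le W_h(n)\le\mathbf 1_E$, and that $W_h(n)\to\mathbf 1_E$ pointwise as $h\downarrow0$. Moreover, $W_h(n)$ lies in $H^1\cap W^{1,1}$ and has gradient $w_h(n)\nabla n$. By \eqref{sob}, the Cauchy-Schwarz inequality and an integration by parts,
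\begin{equation}\label{cs}
\begin{aligned}
4\pi\int W_h(n)^2\,dx&\le\Big(\int w_h(n)\,dx\Big)\Big(\int w_h(n)|\nabla n|^2\,dx\Big)\\
&=\Big(\int w_h(n)\,dx\Big)\Big(-\int W_h(n)\Delta n\,dx\Big).
\end{aligned}
\end{equation}
Since $\lambda$ maximizes $G-H$ and $|E|=-H_\lambda$, the first factor satisfies
\begin{align*}
\int w_h(n)\,dx&=\frac2{h^2}\big[G(\lambda+h,t)-G(\lambda,t)+h|E|\big]\\
&\le\frac2{h^2}\big[H(\lambda+h,t)-H(\lambda,t)-hH_\lambda\big]=H_{\lambda\lambda}+o(1).
\end{align*}
The second factor is nonnegative, and $\Delta n\in L^1(E)$. Letting $h\downarrow0$ in \eqref{cs}, we get $4\pi|E|\le-H_{\lambda\lambda}\int_E\Delta n\,dx$ by dominated convergence. That is,
\begin{equation}\label{diff}
\int_E\Delta n\,dx\le4\pi\frac{H_\lambda}{H_{\lambda\lambda}} .
\end{equation}

\smallskip
\noindent\textbf{Step III: Conclusion.}
The function $(n-\lambda)_+\in H^1$ vanishes outside $E$, so it is admissible in \eqref{parts}. Hence
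\[
\int_E(n^2-b\cdot\nabla n)\,dx=\int_E\big(n^2-n(n-\lambda)\big)\,dx=\lambda\int_En\,dx .
\]
Combining this with \eqref{reg}, \eqref{contact}, \eqref{diff} and \eqref{super}, we find
\[
D'\le4\pi\frac{H_\lambda}{H_{\lambda\lambda}}+\lambda(m+D)-H_t\le\lambda D\le ND\qquad\text{a.e.\ in }U .
\]
On any component of $U$, the function $e^{-Nt}D(t)$ is therefore positive and nonincreasing. But it tends to $0$ at the left endpoint, by continuity or by (ii). So $U$ is empty.
\end{proof}

\section{A complement: linear growth of the density}\label{sec:linear}

The bound in \cite[Theorem 1.5]{WWZ} for $M=8\pi$ is $\|n(t)\|_\infty\le8L(1+4LT)$ for $t<T$. Although Theorem \ref{thm:main} does not need it, it too follows from Proposition \ref{prop:comp}.

\begin{Prop}
In Theorem \ref{thm:drift}, let $L>0$ and $t_0=1/(2L)$. Then $\|n(t)\|_\infty\le2L$ for $t\le t_0$, and $\|n(t)\|_\infty\le8L(4Lt-1)$ for $t\ge t_0$.
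\end{Prop}

\begin{proof}
For $t\le t_0$ put $\ell=L/(1-Lt)$, so that $\ell'=\ell^2$. Testing \eqref{reg} with $v=(n-\ell)_+$ and using \eqref{parts} gives $\frac d{dt}\|v\|_2^2\le2\int(n+\ell)v^2\,dx$. As $v(0)=0$, we get $n\le\ell\le2L$.

Next let $H(\lambda,t)=\sup_{s\ge0}\,(g(s,t)-\lambda s)$, where
\[
g=8\pi\frac{e^z-1}{e^z-\theta},\qquad z=\frac{s}{\pi R},\qquad
\begin{cases}
R=2t,\quad\theta=0,&0<t\le t_0,\\
R=4t-1/L,\quad\theta=1-(LR)^{-2},&t\ge t_0 .
\end{cases}
\]
As a function of $s$, $g$ increases from $0$ to $8\pi$, and $g_{ss}<0$. Hence $H(0,t)=8\pi$, $H$ vanishes for $\lambda\ge g_s(0,t)$, and $H$ has the regularity required in Proposition \ref{prop:comp} on each of the two time intervals. At $\lambda=g_s(s,t)$ with $s>0$, we have $H_\lambda=-s$, $H_{\lambda\lambda}=-1/g_{ss}$, $H_t=g_t$ and $m=g$. So \eqref{super} means that $Q\ge0$, where
\[
Q:=\frac{g_t-4\pi sg_{ss}-gg_s}{\pi g_s}=-R'z+\frac{R\theta'}{1-\theta}(1-e^{-z})+\frac{4z(e^z+\theta)-8(e^z-1)}{e^z-\theta}.
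\]

On $(0,t_0]$ take $N=2L$. The restriction $m\le N|H_\lambda|$ gives $g\le2Ls\le2\pi z$, and so $Q=2z-g/\pi\ge0$. Condition (ii) holds because $H\to8\pi$ uniformly on $[0,N]$ as $t\downarrow0$. Thus $G\le H$ up to time $t_0$.

For $t>t_0$ we have $R'=4$ and $R\theta'=8(1-\theta)$, so
\[
Q=\frac{8\theta\,(z-1+e^{-z})}{e^z-\theta}\ge0 .
\]
Proposition \ref{prop:comp}, started at time $t_0$, gives $\|n(t)\|_\infty\le g_s(0,t)=8L^2R=8L(4Lt-1)$.
\end{proof}

\section{Appendix: Local theory for the system \eqref{ksns}}\label{sec:local}

Let $\mathbb P$ be the Leray projection and $b=u+\nabla c$. The Duhamel form of \eqref{ksns} is
\begin{align}
n(t)&=e^{t\Delta}\nin-\int_0^t\nabla\cdot e^{(t-s)\Delta}(nb)(s)\,ds,\label{mildn}\\
u(t)&=e^{t\Delta}\uin+\int_0^te^{(t-s)\Delta}\mathbb P(n\nabla\phi-u\cdot\nabla u)(s)\,ds,\label{mildu}
\end{align}
and the pressure is given by $\nabla p=(I-\mathbb P)(n\nabla\phi-u\cdot\nabla u)$. A solution of \eqref{drift} means a solution of \eqref{mildn} alone. Put $X=L^1\cap L^\infty(\R^2)$. Since $|x|^{-1}\in L^1+L^4$, Young's inequality gives
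\begin{equation}\label{gradc}
\|\nabla c\|_4\le C\|n\|_X .
\end{equation}

\begin{Thm}\label{thm:local}
Let $\nin\in X$, let $\uin\in H^1$ be divergence free, and let $\nabla\phi$ be bounded. Then \eqref{ksns} has a unique solution on an interval whose length depends only on upper bounds for $\|\nin\|_X$, $\|\uin\|_{H^1}$ and $\|\nabla\phi\|_{L^\infty_{t,x}}$. The same holds for \eqref{drift}, with a length depending only on upper bounds for $\|\nin\|_X$ and $\|u\|_{L^\infty_tL^4_x}$.
\end{Thm}

\begin{proof}
Recall that $\|\nabla^je^{t\Delta}F\|_r\le Ct^{\frac1r-\frac1q-\frac j2}\|F\|_q$ for $1\le q\le r\le\infty$ and $j=0,1$. For $0<t\le1$ this yields
\begin{align*}
\|\nabla\cdot e^{t\Delta}(nb)\|_X&\le Ct^{-3/4}\|nb\|_{L^1\cap L^4}\le Ct^{-3/4}\|n\|_X\|b\|_4,\\
\|e^{t\Delta}\mathbb P(u\cdot\nabla v)\|_{H^1}&\le Ct^{-3/4}\|u\cdot\nabla v\|_{4/3}\le Ct^{-3/4}\|u\|_{H^1}\|v\|_{H^1},\\
\|e^{t\Delta}\mathbb P(n\nabla\phi)\|_{H^1}&\le Ct^{-1/2}\|n\|_X\|\nabla\phi\|_\infty .
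\end{align*}
The pairs $Y=(n,u)$ in \eqref{class} form a Banach space with norm $\|Y\|=\sup_t(\|n\|_X+\|u\|_{H^1})$. For $T\le1$, these estimates and \eqref{gradc} show that the right sides of \eqref{mildn}--\eqref{mildu} define a map $\Phi$ of this space into itself, with $\|\Phi(0)\|\le\rho:=\|\nin\|_X+\|\uin\|_{H^1}$ and
\[
\|\Phi(Y)-\Phi(\tilde Y)\|\le CT^{1/4}\big(\|Y\|+\|\tilde Y\|+\|\nabla\phi\|_{L^\infty_{t,x}}\big)\|Y-\tilde Y\|.
\]
For small $T$, $\Phi$ is therefore a contraction of the closed ball of radius $2\rho$. The same inequality, on successive short intervals, gives uniqueness. For \eqref{drift}, use only the first of the three estimates.
\end{proof}

\begin{Lem}\label{lem:reg}
Let $n$ be a solution of \eqref{drift} on $[0,T]$, where $\nin\ge0$ and $u\in L^\infty(0,T;L^4)$ is divergence free. Then \eqref{reg} holds, $n\ge0$, and $\int n(t)\,dx=M$. If $(n,u)$ solves \eqref{ksns}, then also $u\in H^1(\tau,T;L^2)\cap L^2(\tau,T;H^2)$ for every $\tau\in(0,T)$.
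\end{Lem}

\begin{proof}
We use maximal regularity for the heat equation \cite[Chapter IV]{LSU}: if $1<q<\infty$ and $F\in L^q(\R^2\times(0,T))$, then $v=\int_0^te^{(t-s)\Delta}F(s)\,ds$ has $\partial_tv,\nabla^2v\in L^q(\R^2\times(0,T))$.

Since $nb\in L^4(\R^2\times(0,T))$, the case $q=4$ and \eqref{mildn} give $\nabla n\in L^4(\R^2\times(\tau/2,T))$. Hence $\nabla\cdot(nb)=b\cdot\nabla n-n^2$ belongs to $L^2(\R^2\times(\tau/2,T))$. Restarting \eqref{mildn} at time $\tau/2$ and taking $q=2$, we obtain \eqref{reg}. The same two steps apply to \eqref{mildu}, because $u\cdot\nabla u=\nabla\cdot(u\otimes u)$, both $u\otimes u$ and $n\nabla\phi$ are bounded in $L^2\cap L^4$, and $\mathbb P$ is bounded on $L^2$ and $L^4$.

Let $n_-=\max\{-n,0\}$. Testing \eqref{reg} with $-n_-$ and using \eqref{parts} with $v=n_-^2$, we get
\[
\frac d{dt}\|n_-\|_2^2=-2\|\nabla n_-\|_2^2-\int n_-^3\,dx\le0 .
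\]
As $n\in C([0,T];L^2)$ and $n_-(0)=0$, it follows that $n\ge0$. Finally, $nb$ is bounded in $L^1$, so integrating \eqref{mildn} over $\R^2$ shows that the mass is conserved.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKLN} P. Biler, G. Karch, Ph. Lauren\c{c}ot and T. Nadzieja, The $8\pi$-problem for radially symmetric solutions of a chemotaxis model in the plane, Math. Methods Appl. Sci. 29 (2006), 1563--1583.

\bibitem{BCM} A. Blanchet, J. A. Carrillo and N. Masmoudi, Infinite time aggregation for the critical Patlak-Keller-Segel model in $\R^2$, Comm. Pure Appl. Math. 61 (2008), 1449--1481.

\bibitem{BDP} A. Blanchet, J. Dolbeault and B. Perthame, Two-dimensional Keller-Segel model: optimal critical mass and qualitative properties of the solutions, Electron. J. Differential Equations (2006), No. 44.

\bibitem{DN} J. I. D\'iaz and T. Nagai, Symmetrization in a parabolic-elliptic system related to chemotaxis, Adv. Math. Sci. Appl. 5 (1995), 659--680.

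\bibitem{DNR} J. I. D\'iaz, T. Nagai and J.-M. Rakotoson, Symmetrization techniques on unbounded domains: application to a chemotaxis system on $\R^N$, J. Differential Equations 145 (1998), 156--183.

\bibitem{DWZ} L. Du, Y. Wang and Y. Zhang, On the optimal mass threshold for the two-dimensional Keller-Segel system coupled to the Navier-Stokes equations, arXiv:2611.09160.

\bibitem{FF} H. Federer and W. H. Fleming, Normal and integral currents, Ann. of Math. 72 (1960), 458--520.

\bibitem{GH} Y. Gong and S. He, On the $8\pi$-critical-mass threshold of a Patlak-Keller-Segel-Navier-Stokes system, SIAM J. Math. Anal. 53 (2021), 2925--2956.

\bibitem{Ha} R. S. Hamilton, Four-manifolds with positive curvature operator, J. Differential Geom. 24 (1986), 153--179.

\bibitem{KS} E. F. Keller and L. A. Segel, Initiation of slime mold aggregation viewed as an instability, J. Theoret. Biol. 26 (1970), 399--415.

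\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, Linear and Quasi-linear Equations of Parabolic Type, Amer. Math. Soc., Providence, 1968.

\bibitem{LWZ} C.-C. Lai, J. Wei and Y. Zhou, Global existence of free-energy solutions to the 2D Patlak-Keller-Segel-Navier-Stokes system with critical and subcritical mass, Indiana Univ. Math. J. 72 (2023), 43--87.

\bibitem{Ma} V. G. Maz'ya, Classes of domains and imbedding theorems for function spaces, Soviet Math. Dokl. 1 (1960), 882--885.

\bibitem{P} C. S. Patlak, Random walk with persistence and external bias, Bull. Math. Biophys. 15 (1953), 311--338.

\bibitem{Ta} G. Talenti, Elliptic equations and rearrangements, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 3 (1976), 697--718.

\bibitem{WWZ} W. Wang, D. Wei and Z. Zhang, Critical mass threshold for the 2D Patlak-Keller-Segel-Navier-Stokes system, arXiv:2606.02070.

\bibitem{Wei} D. Wei, Global well-posedness and blow-up for the 2-D Patlak-Keller-Segel equation, J. Funct. Anal. 274 (2018), 388--401.

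\bibitem{Z} Y. Zhang, Global classical solution to the Cauchy problem of the two-dimensional Keller-Segel-Navier-Stokes system, arXiv:2612.46815.

\end{thebibliography}

\end{document}
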